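\documentclass[letterpaper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}

\title{On essential planar surfaces and reducible surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Gonz\'alez-Acu\~na and Short in \cite{gonzalez_short} and Ozawa in \cite{ozawa_survey} state two conjectures about a non-trivial knot $K \subset S^3$. The \emph{cabling conjecture} says that if Dehn surgery on $K$ gives a reducible manifold, then the surgery slope is the slope of a cabling annulus. The \emph{strong cabling conjecture} says that every essential planar surface with non-meridional slope in the exterior of $K$ is an annulus. The second implies the first. It appears to say more, because an essential planar surface might cap off to a sphere that bounds a ball in the surgered manifold.\\

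We show that the two conjectures are equivalent, for each knot and each slope separately (theorem \ref{equivalence}). The main step is theorem \ref{main}: a non-meridional slope is the slope of an essential planar surface \emph{only if} surgery along it is reducible. It follows that the strong cabling conjecture holds for all satellite knots, for all symmetric knots, and for all slopes larger in absolute value than $2g-1$, where $g$ is the genus of the knot. It also follows that the dual knot of a lens space surgery has no essential tangle decomposition.\\

This is a reduction and falls short of a proof of either conjecture. Both remain open for general hyperbolic knots. What we remove is the possibility that the strong conjecture has counterexamples of its own.

\subsection{Planar surfaces in knot exteriors}

Surfaces are compact, connected, orientable and properly embedded. A surface is \emph{essential} if it is incompressible, boundary incompressible and not boundary parallel. For a knot $K$ in an integral homology sphere we write $X$ for the exterior, $g$ for the Seifert genus and $K(r)$ for the result of surgery with slope $r$. By a \emph{lens space} we mean one with non-trivial finite fundamental group. We count torus knots as cable knots.\\

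The strong cabling conjecture is the genus zero case of the realization problem of Ozawa and Rodr\'iguez-Viorato \cite{ozawa_rodriguez}, and it is Conjecture 1.2 of their paper. It is known that an essential planar surface with non-meridional slope cannot have an odd number of boundary components (other than the disk bounded by the trivial knot), and Gordon showed that it cannot have four; see \cite{koda_ozawa}. Our argument places no restriction on the number of boundary components.

\subsection{Gordon and Luecke's theorems and the genus bound}

We use the following results.

\begin{thm}[Gordon and Luecke]\label{GL}
Let $K \subset S^3$ be a non-trivial knot whose exterior contains an essential planar surface with non-meridional slope $r$. Then
\begin{enumerate}
\item $r$ is an integer \cite{gordon_luecke_integral}, and
\item $K(r)$ has a lens space as a connected summand \cite[Proposition 3.2]{gordon_luecke_complements}.
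\end{enumerate}
\end{thm}

\begin{thm}[{Greene \cite[Theorem 1.4]{greene}}]\label{greene}
Let $K \subset S^3$ be a knot of genus $g$ and $p$ a positive integer such that $K(p)$ is a lens space. Then
\[ 2g-1 \leq p - 2\sqrt{(4p+1)/5}, \]
unless $K$ is the right-handed trefoil and $p=5$.
\end{thm}

We need only the consequence that $p > 2g$ for every such surgery. Theorem \ref{GL} leaves open the case in which $K(r)$ is itself a lens space, and our work lies in excluding that case. We do so by intersecting the planar surface with a Seifert surface.

\begin{rmk}\label{credit}
Matignon and Sayari \cite{matignon_sayari} use the same pair of surfaces to show that a reducing slope of a non-cable knot satisfies $|r| \leq 2g-1$. They start from a reducing sphere that meets the core of the surgery minimally. We have no reducing sphere to start from and no minimality to contradict. Instead we count the corners that a Scharlemann cycle would have to use. Lemma \ref{descent} is a case of the $x$-face lemma of Hayashi and Motegi \cite{hayashi_motegi}, and lemma \ref{summands} is the usual construction from Scharlemann cycles \cite{scharlemann_cycles, cgls}. We include proofs of both in the form that we need.
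\end{rmk}

\section{The graph on a Seifert surface}\label{graph}

In this section and the next, $K$ is a knot in an integral homology sphere with irreducible exterior $X$, and $F \subset X$ is a Seifert surface of genus $g$. We suppose that $P \subset X$ is an essential planar surface with slope $r = p/q$, written in lowest terms with $p \geq 1$.\\

Let $W$ be the solid torus attached to $X$ to form $K(r)$, and let $b$ be the number of components of $\bdry P$. These components bound disjoint meridian disks of $W$. We number the disks $d_1, \ldots, d_b$ in order around $W$, with indices taken modulo $b$. Adding them to $P$ gives a sphere $\widehat{P} \subset K(r)$. They cut $W$ into 1-handles, and we write $H_i$ for the handle that runs from $d_i$ to $d_{i+1}$.\\

The group $H_1(K(r)) \cong \Z/p$ is finite, so every sphere in $K(r)$ is separating. The handles $H_i$ therefore lie alternately on the two sides of $\widehat{P}$. In particular $b$ is even, and so $b \geq 2$.

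\subsection{Labels, edges and corners}

Isotope $P$ to be transverse to $F$, so that each curve $\bdry d_i$ meets $\bdry F$ in exactly $p$ points. We give these points the \emph{label} $i$. Orient $F$ so that the labels read $1, 2, \ldots, b$, repeated $p$ times, as we travel along $\bdry F$. The labelled points cut $\bdry F$ into arcs, which we call \emph{corners}. A corner has \emph{type} $i$ if it runs from a point labelled $i$ to a point labelled $i+1$, in which case it lies on $H_i$. There are exactly $p$ corners of each type.\\

Since $P$ is incompressible and $X$ is irreducible, an innermost disk argument allows us to assume that no circle of $P \cap F$ bounds a disk in $F$. We call the arcs of $P \cap F$ \emph{edges}, and the components of the result of cutting $F$ along all of the edges \emph{faces}. An \emph{$x$-edge} is an edge with an end labelled $x$.

\begin{lem}\label{parity}
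The two ends of an edge have different labels. In particular there are exactly $p$ $x$-edges for each label $x$.
\end{lem}

\begin{proof}
Orient $P$. At the two ends of an arc of $P \cap F$, the curves $\bdry P$ and $\bdry F$ cross with opposite signs. All of the crossings of $\bdry F$ with a single component of $\bdry P$ have the same sign. So the two ends lie on different components of $\bdry P$.
\end{proof}

\begin{defn}
A {\bf Scharlemann face} of type $i$ is a face that is a disk and whose corners all have type $i$. Its {\bf length} is its number of corners.
\end{defn}

A face that is a disk contains no circle of $P \cap F$, so its interior is disjoint from $P$. A Scharlemann face has length at least two. Indeed, a disk face with one corner would meet $P$ in a single arc joining two different components of $\bdry P$, and so would be a boundary compressing disk for $P$.

\subsection{Finding Scharlemann faces}

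\begin{lem}\label{descent}
Fix a label $x$ and cut $F$ along the $x$-edges. At least $p+1-2g$ of the resulting components are disks, and each of these disks contains a Scharlemann face.
\end{lem}

\begin{proof}
Cutting along an arc raises the Euler characteristic by one, so by lemma \ref{parity} the cut surface has Euler characteristic $1-2g+p$. Each component has non-empty boundary, and so contributes at most one, with equality only for a disk. This proves the first statement.\\

Let $D$ be one of the disks, and renumber the labels cyclically so that $x = b$. We travel around $\bdry D$ in the direction given by the orientation of $F$. It consists alternately of intervals of $\bdry F$ and copies of $x$-edges, and no point labelled $x$ lies in the interior of one of the intervals. We give each labelled point of each interval a \emph{height}, as follows. A point with a label in $\{1, \ldots, b-1\}$ has its label as its height. A point labelled $x$ has height $0$ if it is the initial point of its interval, and height $b$ if it is the terminal point. The height then increases by exactly one along each corner.\\

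Say that a disk in $D$ which is a union of faces is \emph{descending} if the height strictly decreases along every edge in its boundary. An edge in $\bdry D$ runs from the terminal point of an interval to the initial point of an interval, and exactly one of its ends is labelled $x$. So either it runs from height $b$ to a smaller height, or it runs from a positive height to height $0$. Thus $D$ is descending.\\

Suppose that a descending disk $D'$ is not a face. Then some edge $e$ cuts it into two disks. The ends of $e$ have different labels, neither of which is $x$, and so they have different heights. The boundaries of the two disks run along $e$ in opposite directions. Hence one of the two disks is descending, and it contains fewer faces than $D'$. Repeating this, we arrive at a descending disk $\sigma$ which is a face.\\

Around $\bdry \sigma$ corners and edges alternate. The height goes up by one along each corner and down by at least one along each edge. The total change is zero, so the height goes down by exactly one along each edge. All of the corners of $\sigma$ therefore start at the same height, and so have the same type.
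\end{proof}

\section{Lens space summands}

\begin{lem}\label{summands}
\leavevmode
\begin{enumerate}
\item If there is a Scharlemann face of length $\ell$, then $K(r) = L \# N$, where $L$ is a lens space with $H_1(L) \cong \Z/\ell$ and $N$ is a closed 3-manifold (possibly $S^3$).
\item If there are Scharlemann faces of different types, with lengths $\ell$ and $\ell'$, then $\ell\ell'$ divides $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be a Scharlemann face of type $i$ and length $\ell$. Start with a thin collar $\widehat{P} \times [-1,1]$ and add the 1-handle $H_i$. One boundary component becomes a torus. The interior of $\sigma$ misses $\widehat{P}$ and $W$, so $\sigma$ gives the core of a 2-handle attached to this torus. The attaching curve runs over $H_i$ exactly $\ell$ times, always in the same direction, and so it is non-separating. Adding the 2-handle gives a submanifold $B \subset K(r)$ with two boundary spheres. Capping these off gives a genus one Heegaard diagram of a lens space $L$ with $H_1(L) \cong \Z/\ell$. The boundary spheres separate $K(r)$, which proves (1).\\

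Now let $\sigma'$ be a Scharlemann face of type $j \neq i$ and length $\ell'$. It is disjoint from $\sigma$, and it does not run over $H_i$. Nor does $\sigma$ run over $H_j$. If $H_i$ and $H_j$ lie on the same side of $\widehat{P}$ then $i$ and $j$ have the same parity, so the two handles are disjoint. If they lie on opposite sides then they are separated by the collar. In either case we can go on to add $H_j$ and a 2-handle with core $\sigma'$ to $B$. As before the result $B'$ is bounded by spheres, and its handle structure gives
\[ H_1(B') \cong \Z/\ell \oplus \Z/\ell'. \]
By the Mayer--Vietoris sequence this is a direct summand of $H_1(K(r)) \cong \Z/p$, which proves (2).
\end{proof}

\begin{thm}\label{large_slopes}
Let $K$ be a knot of genus $g$ in an integral homology sphere, with irreducible exterior. Suppose that the exterior contains an essential planar surface with slope $r = p/q$, in lowest terms, where $p > 2g$. Then $K(r) = L \# N$, where $L$ is a lens space and $H_1(N) \neq 0$. In particular $K(r)$ is reducible.
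\end{thm}

\begin{proof}
We have $p+1-2g \geq 2$, so lemma \ref{descent} gives a Scharlemann face $\sigma$. Let $y$ be its type and $\ell$ its length. By lemma \ref{summands}(1), $K(r) = L \# N$ with $|H_1(L)| = \ell$ and $|H_1(N)| = p/\ell$. It remains to show that $\ell \neq p$.\\

Suppose that $\ell = p$. There are only $p$ corners of type $y$, so $\sigma$ uses all of them. Every edge of $\sigma$ joins two corners of type $y$, and so is a $y$-edge. Hence $\sigma$ is an entire component of the result of cutting $F$ along the $y$-edges.\\

We apply lemma \ref{descent} again, this time with $x = y$. At least two of the components are disks, so there is a disk component other than $\sigma$, and it contains a Scharlemann face $\sigma'$. No corners of type $y$ are left for $\sigma'$ to use, so it has a different type from $\sigma$. Let $\ell' \geq 2$ be its length. By lemma \ref{summands}(2), $p\ell'$ divides $p$, which is a contradiction.
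\end{proof}

\begin{rmk}\label{needed}
The condition on $p$ cannot be dropped. Let $C \subset L(p,1)$ be the dual knot of $p$-surgery on the trivial knot, where $p \geq 2$, and let $J \subset S^3$ be a non-trivial knot. The exterior of $C \# J$ is irreducible and has the homology of a solid torus, so it is the exterior of a knot in a homology sphere. It contains an essential annulus, coming from the connected sum, and filling along the slope of that annulus gives the irreducible manifold $L(p,1)$.
\end{rmk}

\section{Knots in the 3-sphere}

\begin{thm}\label{main}
Let $K \subset S^3$ be a non-trivial knot and $r$ a non-meridional slope. Then the exterior of $K$ contains an essential planar surface with slope $r$ if and only if $K(r)$ is reducible.
\end{thm}

\begin{proof}
One direction is standard. If $K(r)$ is reducible, choose a reducing sphere that meets the attached solid torus in as few meridian disks as possible. The exterior is irreducible, so there is at least one such disk, and by minimality the part of the sphere in the exterior is essential.\\

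For the other direction, suppose that there is an essential planar surface with slope $r$ and that $K(r)$ is irreducible. By theorem \ref{GL}, $r$ is an integer and $K(r)$ is a lens space. Replacing $K$ by its mirror image if necessary, we may assume that $r = p \geq 2$. Then $2\sqrt{(4p+1)/5} > 2$, so theorem \ref{greene} gives $p > 2g$. This inequality also holds in the exceptional case of that theorem, where $p = 5$ and $g = 1$. Now theorem \ref{large_slopes} says that $K(r)$ is reducible, which is a contradiction.
\end{proof}

An \emph{essential tangle decomposition} of a knot in a closed 3-manifold is a sphere that meets the knot transversely and meets its exterior in an essential surface.

\begin{cor}\label{dual}
If non-meridional surgery on a non-trivial knot in $S^3$ gives a lens space, then the dual knot has no essential tangle decomposition, with any number of strings.
\end{cor}

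\begin{proof}
The meridian of the dual knot is the surgery slope, and lens spaces are irreducible.
\end{proof}

\begin{rmk}
Gordon and Reid \cite{gordon_reid} show that a knot of tunnel number one has no essential tangle decomposition if the ambient manifold has no lens space summand. This does not apply to the knots in corollary \ref{dual}, even when they are known to have tunnel number one.
\end{rmk}

\section{The strong cabling conjecture}

To pass from slopes to surfaces, we need to know that a cabling slope carries no unexpected planar surfaces.

\begin{lem}\label{cable}
Let $A$ be a cabling annulus of a cable knot $K \subset S^3$. Then every essential planar surface $P$ with the same slope as $A$ is an annulus.
\end{lem}

\begin{proof}
Let $K$ be the $(m,n)$-cable of $J$, where $m$ and $n$ are coprime, $n \geq 2$ and $J$ may be trivial. The annulus $A$ cuts the exterior $X$ of $K$ into a solid torus $V$ and a copy $X'$ of the exterior of $J$. The core of $A$ has slope $m/n$ on $\bdry X'$.\\

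Isotope $P$ so that $\bdry P$ is disjoint from $\bdry A$ and every component of $P \cap A$ is a circle that is essential in both surfaces. Let $Q$ be a component of the result of cutting $P$ along these circles. Then $Q$ is a $\pi_1$-injective planar surface in $V$ or $X'$, and its boundary curves are parallel to the core of $A$. That core is non-trivial in $\pi_1 X$, so $Q$ is not a disk.\\

If $Q$ lies in a solid torus then $\pi_1 Q$ is cyclic, and $Q$ is an annulus. Otherwise $Q \subset X'$ and $J$ is non-trivial. The slope $m/n$ is neither integral nor meridional, so $Q$ is not essential, by theorem \ref{GL}(1). An incompressible surface with essential boundary in a knot exterior is either essential or a boundary parallel annulus, so again $Q$ is an annulus. Summing over the pieces, we get $\chi(P) = 0$.
\end{proof}

\begin{thm}\label{equivalence}
Let $K \subset S^3$ be a non-trivial knot and $r$ a non-meridional slope. The following are equivalent:
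\begin{enumerate}
\item The exterior of $K$ contains an essential planar surface with slope $r$ that is not an annulus.
\item $K(r)$ is reducible and $r$ is not the slope of a cabling annulus.
\end{enumerate}
In particular, the strong cabling conjecture is equivalent to the cabling conjecture.
\end{thm}

\begin{proof}
If (1) holds then $K(r)$ is reducible by theorem \ref{main}, and $r$ is not a cabling slope by lemma \ref{cable}. If (2) holds then theorem \ref{main} gives an essential planar surface with slope $r$. An essential annulus with non-meridional slope in a knot exterior is a cabling annulus (Simon \cite{simon}), so this surface is not an annulus.
\end{proof}

Every known case of the cabling conjecture now gives a case of the strong conjecture. We list some of them.

\begin{cor}
Suppose that the exterior of a non-trivial knot $K \subset S^3$ of genus $g$ contains an essential planar surface with non-meridional slope $r$, and that this surface is not an annulus. Then $K$ is hyperbolic, $K$ is neither alternating nor symmetric, and $r$ is an integer with
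\[ 2 \leq |r| \leq 2g-1. \]
\end{cor}

\begin{proof}
By theorem \ref{equivalence}, $K$ and $r$ are a counterexample to the cabling conjecture. That conjecture holds for torus knots \cite{moser}, satellite knots \cite{scharlemann_reducible}, alternating knots \cite{menasco_thistlethwaite} and symmetric knots \cite{eudave_munoz, hayashi_shimokawa}. So $K$ is hyperbolic, and the upper bound on $|r|$ is the theorem of Matignon and Sayari quoted in remark \ref{credit}. Integrality and the lower bound come from theorem \ref{GL}, since $H_1(K(r))$ has order $|r|$ when $r \neq 0$, is torsion free when $r = 0$, and must contain the homology of a lens space.
\end{proof}

\section{Further questions}
\begin{enumerate}
\item Is the cabling conjecture true? By theorem \ref{equivalence} this is all that remains of the genus zero case of the realization problem.
\item Corollary \ref{dual} concerns the dual knot. Can a knot in $S^3$ with a lens space surgery itself have an essential tangle decomposition? Baker and Moore \cite{baker_moore} conjecture that no L-space knot does. The method of section \ref{graph} gives no information, since the meridian meets a Seifert surface only once.
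\item What is the best condition on $p$ in theorem \ref{large_slopes}? Remark \ref{needed} shows only that some condition is needed.
\item Which essential punctured tori can have the slope of a lens space surgery? Lemma \ref{descent} still produces Scharlemann faces, but their edges need not lie in a disk of the capped off surface, so they need not give lens space summands.
\end{enumerate}

\end{document}
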